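\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\let\epsilon\varepsilon
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Martingale subtype and uniform convexity]
{A short proof of Wenzel's theorem\\
  on martingale subtype and uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Wenzel characterized the operators that admit a uniformly convex
  renorming by eight further conditions, among them martingale subtype,
  super weak compactness and the absence of uniform factorizations of
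  the finite summation operators. We give a short and self-contained
  proof that all nine conditions are equivalent. In particular, the
  renorming theorems of Enflo and Beauzamy are obtained rather than
  used.

  There are two main steps. A factorization of the summation operators
  is read off a single path of an almost extremal martingale. A
  uniformly convex norm is produced by averaging Pisier's martingale
  functional over the length of the martingale.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By the work of James \cite{james}, Enflo \cite{enflo} and Pisier
\cite{pisier75}, superreflexivity of a Banach space can be recognized
from the factorization of the finite summation operators $\Sigma_n$,
from the existence of a uniformly convex renorming, or from a
martingale inequality. Beauzamy \cite{beauzamy76} extended the
renorming theorem to super weakly compact operators. Such operators
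need not have martingale type $p$ for any $p>1$, but Wenzel
\cite{wenzel02} found the correct substitute: the type~$2$ constant
computed with $n$ martingale differences has to be $o(\sqrt n)$. His
main theorem \cite[Thm.~2]{wenzel02} consists of nine equivalent
conditions. We state it in full in Section~\ref{sec:main}, and the
purpose of this note is to prove it from first principles.

The difficulty lies in deriving the martingale estimates and the
renorming from the absence of uniform factorizations of $\Sigma_n$. In
\cite{wenzel02}, martingales are first reduced to ones with differences
of equal norm, by a method of Bourgain, Kalton and Tzafriri \cite{bkt}.
This leads to a factorization of $\Sigma_n$ through the extension
$[L_2,T]$ of the given operator $T$. To get back to $T$, one invokes
Beauzamy's renorming theorem and an operator version of a theorem of
Day \cite{day}. A separate argument compares type with cotype, and a
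theorem of Lindenstrauss and Pe\l czy\'nski \cite{lp} links $\Sigma_n$
to weak compactness. The renorming theorem has since received other
proofs, by finite dentability (Raja \cite{raja}, following Lancien
\cite{lancien}) and by convex envelopes of functions built from trees
(Grelier and Raja \cite{gr}). These start from a bound on dentability
indices or on heights of trees, which must first be deduced from super
weak compactness.

None of this is needed here. We cut an almost extremal martingale into
long blocks and take norming functionals of the partial sums of the
blocks. Such a functional almost norms each earlier block, by
extremality. It almost annihilates each later block, by the
orthogonality of scalar martingale differences. At a suitable point of
the probability space we therefore see the matrix of $\Sigma_n$,
factored through $T$ itself (Proposition~\ref{p:factor}). For the
renorming we minimize over martingales of a fixed length. The resulting
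functions are convex, and in their average over the length the errors
telescope (Proposition~\ref{p:renorm}).

To our knowledge these two arguments are new, but both have close
relatives. Exploiting near equality in the triangle inequality is
familiar from the theory of Rademacher type \cite{pisier73}, and
martingale orthogonality also produces the zeros of the triangular
matrix in \cite[Prop.~3]{wenzel02}. Triangular patterns have been
extracted from trees by Ramsey-type arguments, with explicit bounds; see
Hodges \cite{hodges} and, for real-valued functions, Conant and Terry
\cite{ct}. Defining a norm by an infimum over martingales is Pisier's
idea \cite{pisier75}; it is used for operators with cotype of power type
in \cite{wenzel04}. The remaining steps are standard. We include their
proofs, so that only textbook facts such as the theorems of
Hahn--Banach, Alaoglu and Goldstine are taken for granted.

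Section~\ref{sec:martingale} contains the definitions concerning
martingales. The summation operators are treated in
Section~\ref{sec:summation} and the renormings in
Section~\ref{sec:convexity}. The pieces are put together in
Section~\ref{sec:main}.

Throughout, $T:X\to Y$ is a bounded linear operator between non-zero
real or complex Banach spaces, and $T':Y'\to X'$ is its dual. The closed
unit ball of $X$ is $B_X$. We write $\E$ for the integral over $[0,1)$
and $[L_2,X]$ for the space of square integrable $X$-valued functions
on $[0,1)$. The operator $[L_2,T]:[L_2,X]\to[L_2,Y]$ applies $T$
pointwise.

\section{Martingale type and cotype}
\label{sec:martingale}

As in \cite{wenzel02}, martingales $(f_1,\dots,f_n)$ are adapted to
arbitrary filtrations $\F_1\subseteq\dots\subseteq\F_n$ of finite
$\sigma$-algebras on $[0,1)$. Their differences are $d_1=f_1$ and
$d_k=f_k-f_{k-1}$. So $d_k$ is $\F_k$-measurable, and $\E_{k-1}d_k=0$
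for $k\geq2$, where $\E_k$ is the conditional expectation given $\F_k$.
All these functions take finitely many values.

\begin{definition*}
  Let $\tau_n(T)$ and $\gamma_n(T)$ be the least constants
  $\tau,\gamma\geq0$ for which
  \begin{equation}\label{eq:def}
    \E\Big\|\sum_k Td_k\Big\|^2\leq\tau^2\sum_k\E\|d_k\|^2
    \quad\text{and}\quad
    \sum_k\E\|Td_k\|^2\leq\gamma^2\,\E\Big\|\sum_k d_k\Big\|^2
  \end{equation}
  hold for all $X$-valued martingale differences $d_1,\dots,d_n$. We
  say that $T$ has \emph{martingale subtype} if $\tau_n(T)=o(\sqrt n)$,
  and \emph{martingale subcotype} if $\gamma_n(T)=o(\sqrt n)$.
\end{definition*}

Both sequences are non-decreasing and bounded by $2\sqrt n\,\|T\|$.

\begin{definition*}
  Let $\tau_n^H(T)$ and $\gamma_n^H(T)$ be the least constants
  in~\eqref{eq:def} for \emph{dyadic} differences $d_0,\dots,d_n$. This
  means that $d_0$ is constant and that, for $k\geq1$, the function
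  $d_k$ takes opposite constant values on the two halves of each dyadic
  interval of length $2^{1-k}$. We say that $T$ has \emph{Haar subtype}
  if $\tau_n^H(T)=o(\sqrt n)$, and \emph{Haar subcotype} if
  $\gamma_n^H(T)=o(\sqrt n)$.
\end{definition*}

In terms of the $L_2$-normalized Haar functions we have
$d_k=\sum_jx_k^{(j)}\chi_k^{(j)}$ and
$\E\|d_k\|^2=\sum_j\|x_k^{(j)}\|^2$. Hence these are the Haar ideal
norms of \cite{wenzel02} for the index set $\mathbb D_0^n$. Clearly
\begin{equation}\label{eq:haar}
  \tau_n^H(T)\leq\tau_{n+1}(T)\quad\text{and}\quad
  \gamma_n^H(T)\leq\gamma_{n+1}(T).
\end{equation}

\begin{lemma}\label{l:cotype}
  We have $\gamma_n(T)\leq2\tau_n(T')$ and
  $\gamma_n^H([L_2,T])=\gamma_n^H(T)$.
\end{lemma}
\begin{proof}
  Given $d_1,\dots,d_n$, put $S^2:=\sum_k\E\|Td_k\|^2$. Choose
  $\F_k$-measurable $Y'$-valued functions $g_k$ with
  $\|g_k\|=\|Td_k\|$ and $\pair{Td_k}{g_k}=\|Td_k\|^2$. The martingale
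  differences $h_1:=g_1$ and $h_k:=g_k-\E_{k-1}g_k$ satisfy
  $\sum_k\E\|h_k\|^2\leq4S^2$. Moreover, $\E\pair{Td_k}{h_l}$ equals
  $\E\|Td_k\|^2$ for $k=l$ and vanishes otherwise. Thus
  \[
    S^2=\E\Big\langle\sum_kd_k,\sum_lT'h_l\Big\rangle
    \leq\Big(\E\Big\|\sum_kd_k\Big\|^2\Big)^{1/2}\cdot2\tau_n(T')\,S,
  \]
  which gives the inequality.

  For Haar coefficients in $[L_2,X]$, apply the cotype inequality of
  $T$ to their values at each point and integrate. This shows
  $\gamma_n^H([L_2,T])\leq\gamma_n^H(T)$. Constant coefficients give
  the converse.
\end{proof}

\section{Factorization of the summation operators}
\label{sec:summation}

The \emph{finite summation operator} $\Sigma_n:l_1^n\to l_\infty^n$
sends $(\xi_i)$ to $(\sum_{i\leq j}\xi_i)_j$.

\begin{definition*}
  The operator $T$ \emph{factors the $\Sigma_n$ uniformly} if there are
  factorizations $\Sigma_n=B_nTA_n$ with
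  $\sup_n\|A_n\|\,\|B_n\|<\infty$.

  A \emph{triangular system} for $T$ of length $n$ and bound $c$
  consists of $x_1,\dots,x_n\in cB_X$ and $y_1',\dots,y_n'\in B_{Y'}$
  such that
  \begin{equation}\label{eq:triangle}
    \pair{Tx_i}{y_j'}=
    \begin{cases}
      1&\text{if $i\leq j$,}\\
      0&\text{if $i>j$.}
    \end{cases}
  \end{equation}
\end{definition*}

Let $A:l_1^n\to X$ and $B:Y\to l_\infty^n$ be given by $Ae_i:=x_i$ and
$By:=(\pair y{y_j'})_j$. Then $\|A\|=\max\|x_i\|$,
$\|B\|=\max\|y_j'\|$, and \eqref{eq:triangle} says that
$\Sigma_n=BTA$. So $T$ factors the $\Sigma_n$ uniformly if and only if
it has triangular systems of all lengths with a common bound.

Part (a) of the next lemma is essentially the distortion lemma of
\cite{wenzel97}.

\begin{lemma}\label{l:perturb}
  {\upshape(a)} Fix $n$ and $c$. If \eqref{eq:triangle} can be
  satisfied up to an arbitrarily small error with $x_i\in cB_X$ and
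  $y_j'\in B_{Y'}$, then $T$ has a triangular system of length $n$ and
  bound $2c$.

  {\upshape(b)} $T$ factors the $\Sigma_n$ uniformly if and only if
  $T'$ does.
\end{lemma}
\begin{proof}
  (a) If $BTA$ is close enough to the invertible operator $\Sigma_n$,
  then $R:=(BTA)^{-1}\Sigma_n$ exists and has norm at most $2$ on
  $l_1^n$. Replace $A$ by $AR$.

  (b) If $(x_i,y_i')$ is a triangular system for $T$ with bound $c$,
  then $(cy_{n+1-i}',\,c^{-1}x_{n+1-i})$ is one for $T'$. In the same
  way, a system for $T'$ yields \eqref{eq:triangle} with vectors $x_i$
  from $cB_{X''}$. By Goldstine's theorem they can be replaced by
  vectors from $cB_X$ with an arbitrarily small error, and (a) applies.
\end{proof}

We come to the first main step.

\begin{proposition}\label{p:factor}
  If $\lambda:=\limsup_k\tau_k(T)/\sqrt k$ is positive, then $T$ has
  triangular systems of all lengths with bound $4/\lambda$.
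\end{proposition}
\begin{proof}
  Replacing $T$ by $T/\lambda$, we assume $\lambda=1$. Fix $n$ and let
  $m:=2n$. Since $\tau_k:=\tau_k(T)$ is non-decreasing, rounding $k$ up
  to a multiple of $m$ shows that $\tau_{mL}^2/(mL)\to1$ along some
  sequence of integers $L\to\infty$. All limits in $L$ are taken along
  this sequence.

  Choose martingale differences $d_1,\dots,d_{mL}$ with
  $\sum_k\E\|d_k\|^2=1$ and $\E\|\sum_kTd_k\|^2\geq\tau_{mL}^2-1$. For
  $1\leq i,j\leq m$ put
  \[
    x_i:=\frac1{\sqrt L}\sum_{k=(i-1)L+1}^{iL}d_k
    \quad\text{and}\quad s_j:=Tx_1+\dots+Tx_j.
  \]
  The Cauchy--Schwarz inequality, the definition of $\tau_L$ applied to
  each block, and the choice of the $d_k$ give, in this order,
  \begin{equation}\label{eq:three}
    \E\sum_i\|x_i\|^2\leq1,\qquad
    \E\sum_i\|Tx_i\|^2\leq\frac{\tau_L^2}L\leq1+o(1),\qquad
    \frac{\E\|s_m\|^2}m\geq1-o(1).
  \end{equation}
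  Let $y_j'$ be an $\F_{jL}$-measurable function with values in
  $B_{Y'}$ such that $\pair{s_j}{y_j'}=\|s_j\|$. For $k>jL$ the
  functions $\pair{Td_k}{y_j'}$ are scalar martingale differences, and
  hence orthogonal. Therefore
  \begin{equation}\label{eq:orth}
    \E|\pair{Tx_i}{y_j'}|^2\leq\frac{\|T\|^2}L\qquad\text{if $i>j$.}
  \end{equation}
  Consider the function
  \[
    D:=\Big(\sum_i\|Tx_i\|^2-\frac{\|s_m\|^2}m\Big)
    +\sum_{i>j}|\pair{Tx_i}{y_j'}|^2.
  \]
  Both of its terms are non-negative, and $\E D\to0$ by
  \eqref{eq:three} and \eqref{eq:orth}.

  Let $\epsilon>0$. For large $L$, the inequality
  \[
    \sum_i\|x_i\|^2+\frac{2m}{\epsilon^2}\,D<\frac2m\,\|s_m\|^2
  \]
  holds after integration, by \eqref{eq:three}. So it holds at some
  point of $[0,1)$. We evaluate all functions at this point. Then
  $s_m\neq0$, and both sides are homogeneous of degree $2$ in
  $(x_1,\dots,x_m)$. Multiplying the $x_i$ by a common positive factor,
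  we arrive at
  \[
    \|s_m\|=m,\qquad\sum_i\|x_i\|^2<2m,\qquad D<\epsilon^2.
  \]

  In particular, $|\pair{Tx_i}{y_j'}|<\epsilon$ for $i>j$. Since
  $\sum_i\|Tx_i\|\geq m$, we also have
  \[
    \sum_i(\|Tx_i\|-1)^2\leq\sum_i\|Tx_i\|^2-m\leq D<\epsilon^2,
  \]
  so that $\|Tx_i\|<1+\epsilon$. For $i\leq j$ it follows that
  $|\pair{Tx_i}{y_j'}|<1+\epsilon$ and
  \[
    \Re\pair{Tx_i}{y_j'}
    \geq\|s_j\|-\sum_{h\leq j,\ h\neq i}\|Tx_h\|
    \geq\|s_m\|-\sum_{h\neq i}\|Tx_h\|\geq1-m\epsilon.
  \]
  Thus \eqref{eq:triangle} holds up to an error that tends to zero with
  $\epsilon$. Finally, $\sum_i\|x_i\|^2<4n$ shows that $\|x_i\|\leq2$
  for at least $n$ of the $2n$ indices. Keep the pairs $(x_i,y_i')$ for
  $n$ such indices, in their order, and apply
  Lemma~\ref{l:perturb}(a).
\end{proof}

The converse is the usual dyadic construction; compare the computation
for $\Sigma_{2^n}$ in \cite[Sect.~5]{wenzel02}.

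\begin{proposition}\label{p:tree}
  If $T$ has a triangular system of length $2^n$ and bound $c$, then
  $\gamma_n^H(T)$ and $\tau_n^H(T)$ are both at least $\sqrt n/(2c)$.
\end{proposition}
\begin{proof}
  Let $f:=x_i$ and $g:=y_i'$ on $[(i-1)2^{-n},i2^{-n})$. For a dyadic
  interval $I$ of length $2^{1-k}$, where $1\leq k\leq n$, write its
  midpoint as $i(I)2^{-n}$.

  The function $\pair{Tf}{y_{i(I)}'}$ equals $1$ on the left half of
  $I$ and $0$ on the right half. So the dyadic differences of $f$
  satisfy $\|Td_k\|\geq1/2$ everywhere for $1\leq k\leq n$. As
  $\|f\|\leq c$, we get $n/4\leq\gamma_n^H(T)^2c^2$.

  Next define new differences by $d_0:=0$ and by letting $d_k$ be
  $-x_{i(I)+1}$ on the left half and $x_{i(I)+1}$ on the right half of
  each such $I$. Then $\pair{Td_k}g$ is $0$ on the left halves and $1$
  on the right halves. Hence
  $n/2=\E\pair{\sum_kTd_k}g\leq\tau_n^H(T)\,c\sqrt n$.
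\end{proof}

\section{Uniform convexity, uniform smoothness and weak compactness}
\label{sec:convexity}

\begin{definition*}
  We call $T$ \emph{uniformly convex} if for each $\epsilon>0$ there is
  $\delta>0$ such that unit vectors $x_+,x_-$ with
  $\|Tx_+-Tx_-\|/2>\epsilon$ satisfy $\|x_++x_-\|/2\leq1-\delta$. If
  this holds for some equivalent norm on $X$, then $T$ is
  \emph{uniformly convex renormable}.

  We call $T$ \emph{uniformly smooth} if for each $\epsilon>0$ there is
  $\delta>0$ such that
  $(\|y+Tx\|+\|y-Tx\|)/2\leq1+\epsilon\|x\|$ whenever $\|y\|=1$ and
  $\|x\|\leq\delta$. If this holds for some equivalent norm on $Y$,
  then $T$ is \emph{uniformly smooth renormable}.
\end{definition*}

Here is the second main step.

\begin{proposition}\label{p:renorm}
  If $T$ has martingale subcotype, then it is uniformly convex
  renormable.
\end{proposition}
\begin{proof}
  Put $c_N:=2\gamma_{N+1}(T)^2+1$, so that $c_N=o(N)$. Fix $N$. For
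  $1\leq n\leq N+1$ and $x\in X$ define
  \[
    \phi_n(x):=\inf\Big\{\E\|f_n\|^2
    -\frac1{c_N}\sum_{k=2}^n\E\|Tf_k-Tf_{k-1}\|^2\Big\},
  \]
  where $(f_1,\dots,f_n)$ runs over all martingales with $\E f_1=x$.
  Note that $f_1$ need not be constant. By the choice of $c_N$, the
  subtracted term is at most $\frac12\E\|f_n\|^2$. Jensen's inequality
  and the constant martingale therefore give
  \begin{equation}\label{eq:size}
    \tfrac12\|x\|^2\leq\phi_n(x)\leq\|x\|^2.
  \end{equation}
  Also $\phi_n(ax)=|a|^2\phi_n(x)$ for all scalars $a$.

  Two martingales can be mixed: place rescaled copies of them on
  $[0,\theta)$ and $[\theta,1)$, and include these two intervals in
  $\F_1$. Both the mean and the expression in braces are then averaged
  with weights $\theta$ and $1-\theta$. Hence $\phi_n$ is convex.

  Now let $n\leq N$ and mix two martingales with means $x+h$ and $x-h$,
  using $\theta=1/2$. If $(f_1,\dots,f_n)$ is the result, then
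  $(x,f_1,\dots,f_n)$ is a martingale of length $n+1$. Its additional
  step satisfies $\E\|Tf_1-Tx\|^2\geq\|Th\|^2$, by Jensen's inequality
  on each half of $[0,1)$. Passing to the infima, we obtain
  \[
    \phi_{n+1}(x)\leq\frac{\phi_n(x+h)+\phi_n(x-h)}2
    -\frac{\|Th\|^2}{c_N}.
  \]
  Average this over $n=1,\dots,N$ and put
  $q_N:=(\phi_1+\dots+\phi_N)/N$. Since
  $\phi_1(x)-\phi_{N+1}(x)\leq\|x\|^2/2$ by \eqref{eq:size}, we get
  \begin{equation}\label{eq:gain}
    \frac{q_N(x+h)+q_N(x-h)}2-q_N(x)
    \geq\frac{\|Th\|^2}{c_N}-\frac{\|x\|^2}{2N}.
  \end{equation}

  Define
  \[
    \nn x^2:=\sum_{N=1}^\infty2^{-N}q_N(x).
  \]
  This function is convex, absolutely homogeneous of degree $2$, and
  lies between $\frac12\|x\|^2$ and $\|x\|^2$. So $\nn\cdot$ is an
  equivalent norm. Given $\epsilon>0$, choose $N$ with
  $c_N<\epsilon^2N$. Suppose that $\nn{x\pm h}=1$ and
  $\|Th\|>\epsilon$. Then $\nn x\leq1$ and $\|x\|^2\leq2$. Using
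  \eqref{eq:gain} for this $N$ and convexity for the other summands, we
  find
  \[
    2(1-\nn x)\geq1-\nn x^2
    \geq2^{-N}\Big(\frac{\epsilon^2}{c_N}-\frac1N\Big)>0.
  \]
  The lower bound does not depend on $x$ and $h$, as required.
\end{proof}

The next statement is Lindenstrauss's duality \cite{lindenstrauss}, with
its usual proof.

\begin{proposition}\label{p:dual}
  $T$ is uniformly smooth renormable if and only if $T'$ is uniformly
  convex renormable.
\end{proposition}
\begin{proof}
  For $y_\pm'\in Y'$ put $u:=(y_+'+y_-')/2$ and $v:=(y_+'-y_-')/2$.
  Then
  \begin{equation}\label{eq:dual}
    \tfrac12\Re\big(\pair{y+Tx}{y_+'}+\pair{y-Tx}{y_-'}\big)
    =\Re\pair yu+\Re\pair x{T'v}.
  \end{equation}

  Renorm $Y$ so that $T$ is uniformly smooth, and let $\delta$
  correspond to $\epsilon$. If $\|y_\pm'\|=1$ and $\|T'v\|>2\epsilon$,
  choose $x$ with $\|x\|=\delta$ and
  $\Re\pair x{T'v}>2\epsilon\delta$. For $\|y\|=1$ the left side of
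  \eqref{eq:dual} is at most $1+\epsilon\delta$. Hence
  $\|u\|\leq1-\epsilon\delta$, and $T'$ is uniformly convex.

  Conversely, let $\nn\cdot$ be an equivalent norm on $Y'$ that makes
  $T'$ uniformly convex, and let $\delta$ correspond to $\epsilon$.
  Choose $C>0$ with $\|T'y'\|\leq C\nn{y'}$ for all $y'$, and give $Y$
  the equivalent norm $\nn y:=\sup\{\Re\pair y{y'}:\nn{y'}=1\}$. Let
  $\nn y=\nn{y_\pm'}=1$ and $\|x\|\leq\delta/C$. The right side of
  \eqref{eq:dual} is at most $1+\epsilon\|x\|$ if
  $\|T'v\|\leq\epsilon$, and at most $1-\delta+C\|x\|\leq1$ otherwise.
  The supremum over $y_\pm'$ gives uniform smoothness.
\end{proof}

\begin{definition*}
  We call $T$ \emph{super weakly compact} if, for every ultrafilter
  $\U$, the ultrapower $T^\U:X^\U\to Y^\U$ maps the unit ball onto a
  relatively weakly compact set.
\end{definition*}

We need only the two easy implications concerning this notion. They
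come from the Milman--Pettis argument and from Grothendieck's double
limit argument.

\begin{proposition}\label{p:weak}
  {\upshape(a)} If $T$ is uniformly convex renormable, then it is super
  weakly compact.

  {\upshape(b)} If $T$ is super weakly compact, then it does not factor
  the $\Sigma_n$ uniformly.
\end{proposition}
\begin{proof}
  (a) We may assume that $T$ is uniformly convex. So is every $T^\U$,
  because unit vectors of $X^\U$ are represented by families of unit
  vectors. It therefore suffices to show that a uniformly convex
  operator $T$ is weakly compact.

  Let $x''\in X''$ have norm one. By Goldstine's theorem, $x''$ is the
  weak$^*$ limit of a net $(x_\alpha)$ in $B_X$. Since the norm is
  weak$^*$ lower semicontinuous, $\|x_\alpha\|\to1$, and we may assume
  $\|x_\alpha\|=1$. For the same reason $\|x_\alpha+x_\beta\|/2\to1$.
  Hence $(Tx_\alpha)$ is a Cauchy net and $T''x''\in Y$. Thus the
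  weak$^*$ compact set $T''(B_{X''})$ lies in $Y$. It is weakly compact
  there and contains $T(B_X)$.

  (b) Suppose that $(x_{i,n},y_{i,n}')_{i\leq n}$ are triangular systems
  with a common bound. Extend them by zero for $i>n$, and let $\U$ be a
  free ultrafilter on $\mathbb N$. The families $(x_{i,n})_n$ and
  $(y_{j,n}')_n$ define bounded sequences $x_i\in X^\U$ and
  $y_j'\in(Y^\U)'$ that satisfy \eqref{eq:triangle} for $T^\U$ and all
  $i,j$. Let $y$ be a weak cluster point of $(T^\U x_i)$ and $y'$ a
  weak$^*$ cluster point of $(y_j')$. Then $\pair y{y_j'}=0$ for all
  $j$, whereas $\pair{T^\U x_i}{y'}=1$ for all $i$. So $\pair y{y'}$
  equals both $0$ and $1$, a contradiction.
\end{proof}

\section{Main theorem}
\label{sec:main}

\begin{theorem*}[Wenzel \cite{wenzel02}]
  The following conditions on an operator $T:X\to Y$ are equivalent:
  \begin{enumerate}
  \item\label{i:mt} $T$ has martingale subtype,
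  \item\label{i:mc} $T$ has martingale subcotype,
  \item\label{i:ht} $T$ has Haar subtype,
  \item\label{i:hc} $T$ has Haar subcotype,
  \item\label{i:swc} $T$ is super weakly compact,
  \item\label{i:sum} $T$ does not factor the $\Sigma_n$ uniformly,
  \item\label{i:uc} $T$ is uniformly convex renormable,
  \item\label{i:l2} $[L_2,T]$ is uniformly convex renormable,
  \item\label{i:us} $T$ is uniformly smooth renormable.
  \end{enumerate}
\end{theorem*}
\begin{proof}
  Assume \eqref{i:sum}. By Lemma~\ref{l:perturb}(b), it holds for $T'$
  as well. Proposition~\ref{p:factor} shows that $T$ and $T'$ have
  martingale subtype, so $T$ has martingale subcotype by
  Lemma~\ref{l:cotype}. Thus \eqref{i:sum} implies \eqref{i:mt} and
  \eqref{i:mc}. By the inequalities~\eqref{eq:haar}, these imply
  \eqref{i:ht} and \eqref{i:hc}, respectively, and each of the latter
  implies \eqref{i:sum} by Proposition~\ref{p:tree}.

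  Propositions~\ref{p:renorm} and~\ref{p:weak} give
  \eqref{i:mc}$\Rightarrow$\eqref{i:uc}$\Rightarrow$\eqref{i:swc}$\Rightarrow$\eqref{i:sum}.
  So the first seven conditions are equivalent for every operator.

  Applied to $[L_2,T]$, this shows that \eqref{i:l2} holds if and only
  if $[L_2,T]$ has Haar subcotype. By Lemma~\ref{l:cotype}, that is
  condition \eqref{i:hc}. Applied to $T'$ and combined with
  Proposition~\ref{p:dual}, it shows that \eqref{i:us} holds if and
  only if $T'$ satisfies \eqref{i:sum}. By Lemma~\ref{l:perturb}(b),
  that is condition \eqref{i:sum} for~$T$.
\end{proof}

\begin{remark}
  The equivalence of \eqref{i:swc} and \eqref{i:uc} is Beauzamy's
  theorem, and for the identity of a Banach space it is Enflo's. The
  proof also compares two measures of the failure of these conditions.
  Let $c(T)\in(0,\infty]$ be the infimum of all $c$ for which $T$ has
  triangular systems of all lengths with bound $c$. Then
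  Propositions~\ref{p:factor} and~\ref{p:tree} yield
  \[
    \frac1{2c(T)}\leq\liminf_n\frac{\tau_n^H(T)}{\sqrt n}
    \leq\limsup_n\frac{\tau_n(T)}{\sqrt n}\leq\frac4{c(T)}.
  \]
\end{remark}

\end{document}
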